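\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Fav}{F^{\mathrm{av}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Frob}{Frob}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Potential automorphy and Weyl groups.}
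\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a simpler proof of the theorem of Barnet-Lamb, Gee, Geraghty and Taylor that an irreducible, regular, totally odd, polarized weakly compatible system over a CM or totally real field is potentially automorphic. The residual irreducibility it needs, previously drawn from Larsen's maximality theorem, is obtained by comparing the orders of two Weyl groups. On the automorphic side, the Dwork family and the Khare--Wintenberger method are each used only once.
\end{abstract}
\maketitle

\section*{Introduction.}

Let $F$ and $M$ be number fields. For each prime $\lambda$ of $M$, of residue characteristic $l$, let
\[ r_\lambda:G_F\longrightarrow \GL_n(\overline M_\lambda) \]
be a continuous semisimple representation. Following \cite{BLGGT}, we call $\cR=\{r_\lambda\}$ a \emph{weakly compatible system} if the conditions below hold for some finite set $S$ of primes of $F$.
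\begin{itemize}
\item For each $v\notin S$ there is a $Q_v\in M[X]$ such that, whenever $v\nmid l$, the representation $r_\lambda$ is unramified at $v$ and $\det(X-r_\lambda(\Frob_v))=Q_v$.
\item At a prime $v|l$ the representation $r_\lambda$ is de Rham, and it is crystalline unless $v\in S$.
\item The Hodge--Tate numbers at a given $\tau:F\hookrightarrow\overline M$ are the same for all $\lambda$.
\end{itemize}

Our aim is a simpler proof of the main theorem of \cite{BLGGT}, in its full form (Theorem 5.4.1 there). We count totally real fields as CM fields.

\begin{ithm}\label{A}
Let $F/F_0$ be a finite Galois extension of CM fields and let $\Fav/F$ be a finite Galois extension. For $i$ in a finite set, let $\cR_i=\{r_{i,\lambda}\}$ be a weakly compatible system of representations of $G_F$, and $\mathcal M_i=\{\mu_{i,\lambda}\}$ one of characters of $G_{F^+}$. Assume the following for each $i$.
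\begin{enumerate}
\item {\bf (Irreducibility)} $r_{i,\lambda}$ is irreducible for all $\lambda$ above a set of rational primes of Dirichlet density $1$.
\item {\bf (Regularity)} At each $\tau$ the Hodge--Tate numbers of $\cR_i$ are distinct.
\item {\bf (Odd polarization)} Each pair $(r_{i,\lambda},\mu_{i,\lambda})$ is polarized. For totally real $F$ this says that $r_{i,\lambda}$ is symplectic with totally odd multiplier $\mu_{i,\lambda}$, or orthogonal with totally even multiplier $\mu_{i,\lambda}$.
\end{enumerate}
Then all the $(\cR_i,\mathcal M_i)$ become automorphic over one finite CM extension $F'/F$, which is Galois over $F_0$, linearly disjoint from $\Fav$ over $F$, and totally real if $F$ is. For each embedding $\imath$ of the coefficient field in $\C$, the Euler product $L^S(\imath\cR_i,s)$ converges for $\operatorname{Re}s\gg0$ and extends meromorphically to $\C$.
\end{ithm}

The proof in \cite{BLGGT} has two halves. One first finds a $\lambda$ for which $\bar r_\lambda$ is irreducible, and then proves that this single $r_\lambda$ is potentially automorphic. We replace the first half and shorten the second.

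The first half occupies Sections 5.2 and 5.3 of \cite{BLGGT}. It rests on Larsen's theorem that the image of Galois is usually hyperspecial \cite{Lar}, on Bruhat--Tits theory, and on Serre's theory of abelian representations. The later and more general treatments of Patrikis, Snowden and Wiles \cite{PSW} and of B\"ockle and Hui \cite{BH} also rest on Larsen's theorem. We use none of these. The maximal tori through sufficiently regular elements of the image of $r_\lambda$ can be reduced modulo $\lambda$. Their reductions generate a reductive group, whose Weyl group $W'_\lambda$ lies in the Weyl group $W_\lambda$ of the $\lambda$-adic monodromy group. If the two are equal, irreducibility survives reduction. Now choose $\lambda_0$ with $\#W_{\lambda_0}$ maximal. Finitely many of the $Q_v$ exhibit all the elements of $W_{\lambda_0}$ through their factorizations at $\lambda_0$. At almost every $\lambda$ where they factor in the same way, a theorem of Springer gives
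\[ \#W_{\lambda_0}\leq\#W'_\lambda\leq\#W_\lambda\leq\#W_{\lambda_0}. \]
This yields only a positive density of good primes, where the earlier arguments give density $1$, but Theorem \ref{A} needs no more.

The second half consists of the next two theorems. The word `large' is defined below. It applies whenever $l\geq2(n+1)$, $\zeta_l\notin F$ and $\bar r|_{G_{F(\zeta_l)}}$ is irreducible.

\begin{ithm}\label{B}
Let $(r,\mu)$ be a regular algebraic, polarized $l$-adic representation of $G_F$, where $F$ is a CM field. Assume the following.
\begin{enumerate}
\item {\bf (Potential diagonalizability)} $r$ is potentially diagonalizable at each $v|l$.
\item {\bf (Irreducibility)} $\bar r$ is large.
\item {\bf (Residual automorphy)} $(\bar r,\bar\mu)$ is ordinarily automorphic.
\end{enumerate}
Then $r$ is automorphic.
\end{ithm}

\begin{ithm}\label{C}
Let $F/F_0$ and $\Fav$ be as in Theorem \ref{A}. Let $(r_i,\mu_i)$ be finitely many regular algebraic, polarized $l_i$-adic representations of $G_F$ satisfying (1) and (2) of Theorem \ref{B}, and assume $F\cap F^+(\zeta_{l_i})=F^+$. Then all the $r_i$ become automorphic over a field $F'$ as in Theorem \ref{A}.
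\end{ithm}

The route to Theorem \ref{A} in \cite{BLGGT} passes through the Dwork family three times and through the lifting method of Khare and Wintenberger \cite{KW} twice (see Propositions 3.2.1 and 3.3.1 and Theorem 4.2.1 there). It also compares global deformation rings over different fields and of different ranks. We instead make $r$ symplectic at the outset, in characteristic $0$, and undo this only at the very end. One use of each method then suffices, and no deformation rings are compared. Locally we work only with restrictions to small open subgroups. This removes the affinoid algebra of \cite{BLGGT} and its analysis of lifting rings for $p\neq l$.

Much is borrowed. Potential diagonalizability and the exchange of tensor factors in Section \ref{weight} are due to \cite{BLGGT}, building on Harris \cite{Har} and on \cite{BLGG}. Lemmas \ref{FL}(1) and \ref{ind}, Proposition \ref{dwork} and the appendix adapt arguments of \cite{BLGGT}, \cite{BLGHT} and \cite{HSBT}. Ordinary lifts are made as in \cite{KW} and \cite{GG}. Reading Weyl groups off Frobenius polynomials is an idea of Larsen and Pink \cite{LP}, and Larsen \cite{Lar} plays Frobenius tori against subgroups of maximal rank. Algebraic envelopes of mod $l$ images go back to Serre and to Nori \cite{Nori}. What we believe to be new is Lemma \ref{weyl}, its use with an extremal prime $\lambda_0$, and the shorter order of deduction.

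We quote no result of \cite{BLGGT}. The deep results we do quote are also inputs to that paper: the construction of automorphic Galois representations, base change, the minimal and ordinary theorems of Geraghty and Thorne, and the geometry of the Dwork family. We do not reprove its other results, such as its change of weight and level theorem.

Section 1 is local. Section 2 states the automorphic inputs, and Section 3 treats the Dwork family. Theorems \ref{B} and \ref{C} are proved in Section 4. Sections \ref{resweyl} and \ref{resirr}, which can be read on their own, prove residual irreducibility, and Section \ref{end} deduces Theorem \ref{A}. An appendix constructs the characters we need.

\subsection*{Notation}
We write $\epsilon$ for the cyclotomic character, with Hodge--Tate number $-1$, and $\Frob_v$ for geometric Frobenius. A bar denotes semisimplified reduction. For each $l$ we fix an arbitrary $\imath:\Qb_l\cong\C$, and use it to identify algebraic Hecke characters with $l$-adic characters. A representation is \emph{algebraic} if it is almost everywhere unramified and de Rham above $l$. It is \emph{regular} if its Hodge--Tate numbers at each embedding are distinct.

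Let $F$ be a CM field, $F^+$ its maximal totally real subfield, and $c\in G_{F^+}$ a complex conjugation. Let $\mu$ be a character of $G_{F^+}$ which is constant on complex conjugations. We call $(r,\mu)$ \emph{polarized} if the space of $r$ has a perfect symmetric pairing with
\[ \langle r(g)x,r(cgc)y\rangle=\mu(g)\langle x,y\rangle\qquad(g\in G_F). \]
For imaginary $F$ we always normalize $\mu(c)=-1$, tacitly multiplying $\mu$ by the quadratic character of $F/F^+$ if necessary. This is `totally odd and polarized' in \cite{BLGGT}. For totally real $F$, the form $\langle x,r(c)y\rangle$ has multiplier $\mu$, and is symmetric or alternating according as $\mu(c)=1$ or $-1$.

Let $d$ be the largest dimension of an irreducible constituent of $\bar r$ under the subgroup of its image generated by the elements of $l$-power order. We call $\bar r$ \emph{large} if $\zeta_l\notin F$, $\bar r|_{G_{F(\zeta_l)}}$ is irreducible and $l\geq2(d+1)$. Then $\bar r(G_{F(\zeta_l)})$ is adequate in Thorne's sense \cite[Appendix, Theorem 9]{Tho}; in particular $l\nmid\dim\bar r$.

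By \cite[Lemma 4.1.2]{CHT}, $F^+$ has a soluble, Galois, totally real extension which is linearly disjoint from a given finite extension, and whose completions above finitely many given primes contain given local fields. \emph{Soluble base change} will mean composing $F$ with such an extension, and if we wish with an imaginary quadratic field. We choose these so that the large representations at hand stay large.

\section{Local Galois representations.}

\subsection{Connecting representations.}\label{conn}

Let $K/\Q_p$ be finite, and let $\rho_1,\rho_2:G_K\to\GL_n(\Zb_l)$ lift the same homomorphism to $\GL_n(\Fb_l)$. If $p\neq l$, write $\rho_1\sim\rho_2$ when they lie on a common irreducible component of the geometric generic fibre of the universal lifting ring. If $p=l$, make the same definition with the ring of crystalline lifts of fixed Hodge--Tate numbers. Its generic fibre is regular \cite[Theorem 3.3.8]{Kis}, so in this case $\sim$ is transitive.

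Two members of a family of such lifts over a geometrically irreducible base are related by $\sim$. A product of such bases is again geometrically irreducible \cite[Lemma 3.3]{BLGHT}. Hence $\sim$ respects restriction, sums, tensor products and duals. It also survives conjugating $\rho_1$ and $\rho_2$ by two congruent elements of $\GL_n(\Zb_l)$.

For continuous homomorphisms $\rho_1,\rho_2:G_K\to\GL_n(\Qb_l)$, write $\rho_1\approx\rho_2$ if their restrictions to some open subgroup are related by $\sim$. (A similar relation appears in \cite{Die}.) It has the same formal properties.

\begin{lem}\label{loc}
\begin{enumerate}
\item Any two potentially unramified homomorphisms to $\GL_n(\Qb_l)$ are related by $\approx$. If $p=l$, so are any two de Rham characters with the same Hodge--Tate numbers.
\item Let $p=l$ and let $\rho$ be potentially crystalline. Then $\rho\approx g\rho g^{-1}$ for all $g\in\GL_n(\Qb_l)$. If $\rho$ is upper triangular, it is related by $\approx$ to its diagonal.
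\end{enumerate}
\end{lem}

\begin{proof}
The unramified lifts of the trivial representation form a formal polydisc, and the ratio of the two characters is potentially unramified. This proves (1).

For (2), let $\rho_x=(1+xE_{ij})\rho(1-xE_{ij})$ with $i\neq j$. For the last assertion, obtain $\rho_x$ instead by multiplying each entry $\rho_{ij}$ by $x^{j-i}$. In either case the entries of $\rho_x-1$ are polynomials in $x$ whose coefficients are linear in the entries of $\rho-1$. So for any $a$, the restriction of $\rho_{X/l^a}$ to a small enough open subgroup lifts the trivial representation to $\cO[[X]]$, where $\cO$ is a ring of coefficients. Its specializations are crystalline with constant Hodge--Tate numbers. Thus all the $\rho_x$ with $x\in\Qb_l$ are related by $\approx$. Finally, elementary and scalar matrices generate $\GL_n(\Qb_l)$.
\end{proof}

For $p=l$, we call $\rho$ \emph{potentially diagonalizable} if its restriction to some open subgroup is related by $\approx$ to a sum of de Rham characters. By the lemma this depends only on the isomorphism class of $\rho$, and it agrees with the definition in \cite{BLGGT}. It is preserved by restriction, sums and de Rham twists.

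\subsection{The Fontaine--Laffaille range.}

\begin{lem}\label{FL}
Let $l$ be odd and $K/\Q_l$ unramified. Let $\rho:G_K\to\GL_n(\Qb_l)$ be crystalline and regular, with all Hodge--Tate numbers in an interval of length $b$, where $l>nb+1$.
\begin{enumerate}
\item $\rho$ is potentially diagonalizable.
\item Any character $\chi$ with $\bar\rho\cong\bar\rho\otimes\chi$ is unramified.
\end{enumerate}
\end{lem}

\begin{proof}
Twist so that the interval is $[0,b]\subset[0,l-2]$, and choose a lattice. Inertia acts on its reduction by triangular matrices in some basis. After an unramified extension of $K$ so does $G_K$. The corresponding Fontaine--Laffaille module (\cite{FL}, \cite[\S2.4.1]{CHT}) then has a full flag of subobjects. In bases adapted to both this flag and the filtration, its divided Frobenius is given by one invertible triangular matrix for each embedding of $K$. Lift these to triangular matrices. We obtain a triangular crystalline lift $\rho'$ with the same Hodge--Tate numbers as $\rho$. The crystalline lifting ring is formally smooth \cite[Lemma 2.4.1]{CHT}, so $\rho\sim\rho'$. Lemma \ref{loc}(2) now gives (1).

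By \cite[Th\'eor\`eme 5.3]{FL}, inertia acts on $\bar\rho$ through characters $\omega^{-\sum_{i<f}h_il^i}$, where $\omega$ is a fundamental character of some level $f$ and $0\leq h_i\leq b$. So on inertia $\chi=\omega^e$ with $|e|\leq b(l^f-1)/(l-1)$. Determinants show that $\chi^n=1$, so $l^f-1$ divides $ne$. As $|ne|<l^f-1$, we get $e=0$.
\end{proof}

\section{Automorphy lifting theorems.}

\subsection{Terminology.}\label{term}

Let $F$ be a CM field. We twist the usual regular algebraic representations of $\GL_n(\mathbb A_F)$ by $|\det|^{(1-n)/2}$. Thus the infinitesimal character of such a $\pi$ at an embedding $\tau$ is a set $H_\tau(\pi)$ of $n$ integers. Call $\pi$ \emph{polarizable} if $\pi^c\cong\pi^\vee\otimes(\mu\circ\mathbf N_{F/F^+})$ for a Hecke character $\mu$ of $F^+$ with the same sign at all real places.

A regular algebraic, cuspidal, polarizable $\pi$ has a semisimple Galois representation $r_{l,\imath}(\pi)$. It is algebraic with Hodge--Tate numbers $H_\tau(\pi)$. At each $v\nmid l$ its Weil--Deligne representation is pure, and corresponds to $\pi_v$ after Frobenius semisimplification (\cite[Theorems 1.1 and 1.2]{BLGHT}, \cite{Car}). We call $r$ \emph{automorphic} if it is isomorphic to some $r_{l,\imath}(\pi)$. If $(r,\mu)$ is polarized, strong multiplicity one then shows that $\mu$ polarizes $\pi$, so the pair is automorphic too. Algebraic twists preserve automorphy.

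A regular de Rham representation of a decomposition group above $l$ is \emph{ordinary} if it can be made upper triangular, with Hodge--Tate numbers increasing down the diagonal at every embedding. For Geraghty's notion of an \emph{$\imath$-ordinary} $\pi$ we need only three facts \cite[\S5]{Ger}.
\begin{itemize}
\item It is preserved by soluble base change.
\item It holds if $\pi$ is unramified and $r_{l,\imath}(\pi)$ is ordinary above $l$.
\item It holds if every $H_\tau(\pi)$ is $\{0,\dots,n-1\}$ and $\pi_v$ is an unramified twist of the Steinberg representation for all $v|l$.
\end{itemize}
We call $(\bar r,\bar\mu)$ \emph{ordinarily automorphic} if it is the reduction of a polarized pair $(r_{l,\imath}(\pi),\mu')$ with $\pi$ $\imath$-ordinary.

\subsection{Base change and induction.}

Let $E/F$ be a soluble Galois extension of CM fields, and let $(r,\mu)$ be polarized with $r|_{G_E}$ irreducible. Then $r$ is automorphic if and only if $r|_{G_E}$ is (\cite{AC}, \cite[Lemmas 1.3--1.5]{BLGHT}). We use this without further comment.

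\begin{lem}\label{ind}
Let $E/F$ be a cyclic extension of CM fields, and $\mu$ a character of $G_{F^+}$ constant on complex conjugations. Let $(\rho,\mu|_{G_{E^+}})$ be polarized, and put $R=\Ind_{G_E}^{G_F}\rho$.
\begin{enumerate}
\item $(R,\mu)$ is polarized.
\item If $R$ is irreducible and regular algebraic, then $R$ is automorphic if and only if $\rho$ is. If the automorphic representation giving $\rho$ is potentially unramified above $l$, so is the one giving $R$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use the pairing
\[ \langle f,f'\rangle=\sum_{g\in G_E\backslash G_F}\mu(g)^{-1}\langle f(g),f'(cgc)\rangle. \]
For (2), we may assume that $E/F$ has prime degree, with Galois group generated by $\sigma$. We use \cite[Chapter 3, Theorems 4.2 and 5.1]{AC}. If $\rho$ comes from $\pi$, then $\pi^\sigma\not\cong\pi$. So the automorphic induction of $\pi$ is cuspidal, with base change $\boxplus_i\pi^{\sigma^i}$ at every place. It is regular algebraic, it is polarizable by (1), and it gives $R$.

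Conversely let $R$ come from $\Pi$. Then $\Pi$ is invariant under twisting by characters of $\Gal(E/F)$. So its base change is $\boxplus_i\pi^{\sigma^i}$ with $\pi$ cuspidal, and $H_\tau(\Pi)$ is the disjoint union of the $H_\tau(\pi^{\sigma^i})$. Clozel's purity lemma \cite[Lemme 4.9]{Clo} gives an integer $w$ with $H_{\tau c}(\pi)=w-H_\tau(\pi)$ for all $\tau$. The same then holds for $\Pi$, so $w$ is the Hodge--Tate number of $\mu$. Now $(\pi^c)^\vee\otimes(\mu\circ\mathbf N_{E/F^+})$ is one of the $\pi^{\sigma^i}$, and it has the same sets $H_\tau$ as $\pi$. Hence it is $\pi$, and $\pi$ is polarizable. Finally $\bigoplus_ir_{l,\imath}(\pi^{\sigma^i})\cong\bigoplus_i\rho^{\sigma^i}$. As $\rho$ is irreducible, it comes from some $\pi^{\sigma^i}$.
\end{proof}

\subsection{The minimal and ordinary cases.}

We quote \cite{Tho} as corrected in \cite[\S7]{Tho2}.

\begin{thm}[Thorne]\label{min}
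Let $F$ be imaginary. Let $R,R':G_F\to\GL_n(\Zb_l)$ be congruent, regular algebraic, and polarized with the same multiplier. Assume that $\bar R$ is large, that $R'\cong r_{l,\imath}(\pi)$ with $\pi$ potentially unramified above $l$, and that $R\approx R'$ at every finite place. Then $R$ is automorphic.
\end{thm}

\begin{proof}
After soluble base change $R\sim R'$ at every finite place. The statement is then \cite[Theorem 7.1]{Tho}, which asks in addition that $R'$ lie on only one component at each $v\nmid l$. By purity, the kernel of monodromy on $\ad R'$ has only weights $\leq0$. So $H^0(G_{F_v},\ad R'(1))=0$. By duality $H^2(G_{F_v},\ad R')=0$, and $R'$ is a smooth point.
\end{proof}

\begin{thm}[Geraghty, Thorne]\label{ord}
Let $(r,\mu)$ be algebraic, polarized and ordinary above $l$. Assume that $\bar r$ is large and $(\bar r,\bar\mu)$ is ordinarily automorphic. Then $r\cong r_{l,\imath}(\pi)$ for some $\pi$. If $F$ is imaginary and $r$ is crystalline above $l$, then $\pi$ is unramified above $l$.
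\end{thm}

This is \cite[Theorem 9.1]{Tho}; the totally real case follows by quadratic base change.

Now let $F$ be imaginary, and let $S$ be a finite set of primes of $F^+$, all split in $F$, which contains those above $l$. Choose a prime $\tilde v$ of $F$ above each $v\in S$. A polarized pair together with its pairing is a homomorphism from $G_{F^+}$ to the group $\mathcal G_n$ of \cite[\S2.1]{CHT}. We deform it as such, over a large enough ring of coefficients $\cO$. The following is \cite[Theorem 10.2]{Tho}.

\begin{thm}[Thorne]\label{fin}
Suppose $\bar r$ is large and $(\bar r,\bar\mu)$ comes from an $\imath$-ordinary $\pi$ unramified outside $S$. Let $\mu_1$ be an algebraic lift of $\bar\mu$, unramified outside $S$, with Hodge--Tate number $w$. Let $H=w-H$ be a set of $n$ integers. Consider the deformations with multiplier $\mu_1$ which are unramified outside $S$, and semistable ordinary with Hodge--Tate numbers $H$ at each $\tilde v|l$. Their universal ring is a finite $\cO$-module.
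\end{thm}

\section{Potential residual automorphy.}

\subsection{The Dwork family.}

Let $n$ be even and $N>n+1$ odd. Put $L=\Q(\zeta_N)^+\subset\C$ and $Y=\mathbb A^1-\mu_N$ over $L$. For each prime $\lambda\nmid6N$ of $L$, Sections 4 and 5 of \cite{BLGHT} provide a lisse $\cO_{L,\lambda}$-sheaf $V_\lambda$ of rank $n$ on $Y$, called $V_\lambda((N-1-n)/2)$ there. It has a perfect alternating pairing with multiplier $\epsilon^{1-n}$, and the following properties (see Proposition 4.2 and Lemmas 5.1 and 5.3 there). Here $K\supset L$ is a number field, $t\in Y(K)$ and $\lambda|l$.
\begin{enumerate}
\item[(D1)] The fibres $V_{\lambda,t}$ are algebraic with Hodge--Tate numbers $0,\dots,n-1$. Their Frobenius polynomials at almost all primes lie in $L[X]$ and are independent of $\lambda$.
\item[(D2)] If $l\equiv1\bmod N$, $v|l$ and $v(t)>0$, then $V_{\lambda,t}$ is ordinary at $v$.
\item[(D3)] If $v\nmid Nl$ and $v(t)<0$, then $V_{\lambda,t}$ corresponds at $v$ to an unramified twist of the Steinberg representation.
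\item[(D4)] Let $\lambda,\lambda'$ have different residue characteristics. Let $\bar r,\bar s$ be $n$-dimensional symplectic representations of $G_K$ over their residue fields, with multiplier $\bar\epsilon^{1-n}$. The finite \'etale cover of $Y_K$ classifying pairs of symplectic isomorphisms $\bar r\cong V_\lambda/\lambda$ and $\bar s\cong V_{\lambda'}/\lambda'$ is geometrically connected.
\end{enumerate}

We also use Moret-Bailly's theorem (\cite{MB}, \cite[Proposition 2.1]{HSBT}). Let $X/K$ be smooth and geometrically connected. Suppose we are given finitely many places $v$ with $X(K_v)\neq\emptyset$, and at finitely many other places non-empty, open, Galois-stable sets $\Omega_v\subset X(\overline K_v)$. Then $X$ has a point over a finite extension $K'/K$ in which the former places split completely, and this point lies in $\Omega_v$ at every place above the latter.

If $K/K_0$ and $D/K$ are Galois, we can take $K'$ Galois over $K_0$ and linearly disjoint from $D$ over $K$, provided the first set of places is $\Gal(K/K_0)$-stable. Indeed, for each field $K\subsetneq D'\subset D$, add to that set a large prime not completely split in $D'$, together with its conjugates. The Weil bounds and Hensel's lemma supply local points at these primes. Then replace $K'$ by its normal closure over $K_0$.

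\begin{prop}\label{dwork}
Let $F/F_0$ be a finite Galois extension of totally real fields and let $D/F$ be finite Galois. Let $\bar r_i:G_F\to\GSp_{n_i}(\Fb_{l_i})$ be finitely many irreducible representations with multipliers $\bar\epsilon^{1-n_i}$, where $l_i\geq5$. Then there is a finite totally real extension $F'/F$, Galois over $F_0$ and linearly disjoint from $D$ over $F$, over which each $(\bar r_i,\bar\epsilon^{1-n_i})$ is ordinarily automorphic.
\end{prop}

\begin{proof}
Enlarge $D$ so that each $\bar r_i$ is trivial on $G_D$. Say $\bar r_i$ is defined over the field with $l_i^{f_i}$ elements. By Zsigmondy's theorem there are arbitrarily large primes modulo which the order of $l_i$ is divisible by $2f_i$. Let $N$ be a product of such primes, one for each $i$, all unramified in $D$ and exceeding every $l_j$ and $n_j+1$. Then $\bar r_i$ is defined over the residue field of the prime $\lambda_i|l_i$ of $L$ determined by $\imath$. The field $K=FL$ is Galois over $F_0$ and linearly disjoint from $D$ over $F$.

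Choose a prime $p_i\equiv n_i+1\bmod 2n_i$ unramified in $K$. The subfield $C_i\subset\Q(\zeta_{p_i})$ of degree $n_i$ is cyclic and imaginary. Lemma \ref{char} gives a marked Hecke character $\theta_i$ of $KC_i$ with $\theta_i\theta_i^c=\epsilon^{1-n_i}$, whose Hodge--Tate number at $\tau$ depends only on $\tau|_{C_i}$ and runs through $0,\dots,n_i-1$. Take a large prime $l'$ which splits completely in $\Q(\zeta_N)$, in the $C_i$, and in the fields of values of the $\theta_i$. Let $\lambda'|l'$ be the prime of $L$ determined by $\imath$. By Lemma \ref{ind}(1), inducing $\theta_i$ gives
\[ s_i:G_K\longrightarrow\GSp_{n_i}(\Z_{l'}) \]
with multiplier $\epsilon^{1-n_i}$. Above $l'$ it is an ordinary sum of crystalline characters. By Lemma \ref{large}, $\bar s_i$ is large.

Let $X/K$ be the product of the covers (D4) for the pairs $(\bar r_i,\bar s_i)$, with coordinates $t_i$. It has points at all real places, since in odd characteristic all involutions of multiplier $-1$ are conjugate under the symplectic group. Moret-Bailly's theorem gives a point of $X$ over a totally real $F'$ with $v(t_i)<0$ for $v|l_i$ and $v(t_i)>0$ for $v|l'$. We take $F'$ Galois over $F_0$, and linearly disjoint over $K$ from the compositum of $DK(\zeta_{l'})$, the $C_i$ and the fields cut out by the $\bar s_i$.

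Over $F'$, the representation $s_i$ comes from the automorphic induction of a character. This is unramified above $l'$, hence $\imath$-ordinary. By (D2) and Theorem \ref{ord}, $V_{\lambda',t_i}$ comes from some $\pi_i$. By (D1) and (D3), $\pi_i$ is $\imath$-ordinary at $l_i$. By (D1) again, $r_{l_i,\imath}(\pi_i)\cong V_{\lambda_i,t_i}$, which lifts $\bar r_i|_{G_{F'}}$.
\end{proof}

\section{A single representation.}

\subsection{An ordinary lift.}

\begin{prop}\label{lift}
Let $F$ and $S$ be as in Theorem \ref{fin}, and let $r:G_F\to\GL_n(\Zb_l)$ be algebraic and polarized with multiplier $\mu$. Assume that $\bar r$ is large and is trivial at all primes above $l$, that $(\bar r,\bar\mu)$ comes from an $\imath$-ordinary $\pi$, and that $r$, $\mu$ and $\pi$ are unramified outside $S$. Let $m$ be a positive multiple of $l-1$. Then there is a polarized pair $(r_1,\mu_1)$ congruent to $(r,\mu)$ such that
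\begin{enumerate}
\item $r_1\cong r_{l,\imath}(\pi_1)$ with $\pi_1$ unramified above $l$;
\item $r_1\approx1\oplus\epsilon^{-m}\oplus\dots\oplus\epsilon^{(1-n)m}$ at the primes above $l$;
\item $r_1\approx r$ at all other primes.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu_1$ be $\epsilon^{(1-n)m}$ times the Teichm\"uller lift of $\bar\mu$, and let $H=\{0,m,\dots,(n-1)m\}$. At each $\tilde v\nmid l$ choose a component of the local lifting ring containing $r$. Let $A$ be the quotient of the ring of Theorem \ref{fin} which imposes these components. It is finite over $\cO$.

The local conditions have dimension $1+n^2$ for $\tilde v\nmid l$, and $1+n^2+[F_{\tilde v}:\Q_l]n(n-1)/2$ for $\tilde v|l$ \cite[\S3]{Tho}. The latter are non-empty, as they contain the representation in (2). Since $\bar r$ is large, $H^0(G_F,\ad\bar r(1))=0$. Since $\mu_1$ is totally odd, \cite[Corollary 2.3.5]{CHT} gives
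\[ \dim A\geq1+\sum_{v|l}[F_{\tilde v}:\Q_l]\frac{n(n-1)}2-[F^+:\Q]\frac{n(n-1)}2=1. \]
So $A$ has a $\Zb_l$-point $r_1$.

At $\tilde v|l$, and by duality at $c\tilde v$, the representation $r_1$ is semistable and ordinary. Its Frobenius slopes differ by multiples of $m\geq2$, so it is crystalline. Now (1) follows from Theorem \ref{ord}, and (2) from Lemma \ref{loc}. Part (3) holds at $\tilde v$ by construction, and outside $S$ by Lemma \ref{loc}(1). It follows at $c\tilde v$ by duality, because the pairings of $r$ and $r_1$ are congruent and $\mu\approx\mu_1$ there.
\end{proof}

\subsection{Change of weight.}\label{weight}

\begin{proof}[Proof of Theorem \ref{B}]
After soluble base change we may assume that Proposition \ref{lift} applies. We may also assume that at each $\tilde v|l$
\[ r\approx\psi_{\tilde v,1}\oplus\dots\oplus\psi_{\tilde v,n} \]
for de Rham characters $\psi_{\tilde v,j}$ of $G_{F_{\tilde v}}$. Take $(r_1,\mu_1)$ from that proposition, with $m$ greater than every difference of Hodge--Tate numbers of $r$.

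Choose a prime $p$ which splits completely in $\Q(\zeta_{2n},l^{1/n})$ and is unramified in $\overline F^{\ker\bar r}(\zeta_l)$. The subfield $C\subset\Q(\zeta_p)$ of degree $n$ is totally real, and $l$ splits completely in it. So $E=FC$ is a cyclic CM extension of $F$ of degree $n$, linearly disjoint from $\overline F^{\ker\bar r}(\zeta_l)$. Each $\tilde v|l$ has $n$ primes $\tilde v_1,\dots,\tilde v_n$ of $E$ above it.

By Lemma \ref{char} there are algebraic characters $\theta,\theta'$ of $G_E$ such that
\begin{itemize}
\item $\theta\theta^c=\mu_1$ and $\theta'\theta'^c=\mu$;
\item at $\tilde v_j$, the character $\theta$ has the Hodge--Tate numbers of $\epsilon^{(1-j)m}$, and $\theta'$ has those of $\psi_{\tilde v,j}$;
\item $\theta$ is marked at a prime $q\neq l$ above which $r$ is unramified.
\end{itemize}
Multiplying $\theta'$ by the Teichm\"uller lift of $\bar\theta/\bar\theta'$ preserves these properties and makes $\bar\theta'=\bar\theta$. Let $s$ and $s'$ be the inductions of $\theta$ and $\theta'$ to $G_F$, written with the same coset representatives. Put
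\[ R=r\otimes s\cong\Ind_{G_E}^{G_F}(r\otimes\theta),\qquad R'=r_1\otimes s'\cong\Ind_{G_E}^{G_F}(r_1\otimes\theta'). \]
These are congruent, and both are polarized with multiplier $\mu\mu_1$. As $l\nmid n$, their reduction is large by Lemma \ref{large}.

Away from $l$ we have $r\approx r_1$, and $s\approx s'$ by Lemma \ref{loc}(1). So $R\approx R'$ there. At $\tilde v|l$ we have instead $r\approx s'$ and $s\approx r_1$, so
\[ R\approx s'\otimes s\cong s\otimes s'\approx R'. \]
By Lemma \ref{loc}(2) this gives $R\approx R'$ at $\tilde v$, and by duality at $c\tilde v$. The choice of $m$ makes $R$ and $R'$ regular.

By Lemma \ref{ind}, $R'$ comes from a representation potentially unramified above $l$. By Theorem \ref{min}, $R$ is automorphic. By Lemma \ref{ind} again, so is $r|_{G_E}\otimes\theta$, and hence so is $r$.
\end{proof}

\subsection{Potential automorphy.}

\begin{proof}[Proof of Theorem \ref{C}]
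If $F$ is imaginary let $E=F$. Otherwise let $E/F$ be a quadratic CM extension linearly disjoint from every $\overline F^{\ker\bar r_i}(\zeta_{l_i})$. Put $n_i=\dim r_i$. Lemma \ref{char} gives a character $\theta_i$ of $G_E$ with $\theta_i\theta_i^c=\epsilon^{1-2n_i}\mu_i^{-1}$, marked at a prime $q_i\neq l_i$ above which $r_i$ is unramified. Take its Hodge--Tate numbers at $\tau$ and $\tau c$ so far apart that
\[ R_i=\Ind_{G_E}^{G_{F^+}}(r_i|_{G_E}\otimes\theta_i) \]
is regular. Then $R_i$ is potentially diagonalizable above $l_i$. It is symplectic with multiplier $\epsilon^{1-2n_i}$ by Lemma \ref{ind}(1), and $\bar R_i$ is large by Lemma \ref{large}. Its stable lattice is unique up to scaling, so $\bar R_i$ is symplectic too.

Apply Proposition \ref{dwork} to $F^+/F_0^+$ and the $\bar R_i$. Take $D$ to contain $E$, $\Fav$, the $\zeta_{l_i}$ and the fields cut out by the $\bar R_i$, and call the resulting field $F''$. By Theorem \ref{B}, each $R_i|_{G_{F''}}$ is automorphic. By Lemma \ref{ind}, so is $r_i|_{G_{EF''}}$. Hence $F'=FF''$ has the required properties.
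\end{proof}

\section{Compatible systems.}

\subsection{A residual Weyl group.}\label{resweyl}

Let $T$ be a subtorus, over $\Z$, of the diagonal torus of $\GL_n$, on which the coordinates $x_1,\dots,x_n$ are distinct characters. Put $\Sigma=\{\sigma\in S_n:\sigma T=T\}$. This group acts faithfully and orthogonally on $X_*(T)\otimes\R\subset\R^n$.

Suppose $T$ is a maximal torus of a connected reductive subgroup of $\GL_n$ over some field. The normalizer of $T$ consists of monomial matrices. So the Weyl group is a subgroup of $\Sigma$, and the reflection attached to a root $\alpha$ is the orthogonal reflection in $\ker\alpha$. In particular $\alpha$ determines $\alpha^\vee$. This lets us compare Weyl groups in different characteristics.

Call an element of a compact subgroup of $\GL_n(\Q_l)$ \emph{separable} if its eigenvalues have distinct reductions.

\begin{lem}\label{weyl}
Let $l>\max(n,2)$. Let $\Gamma\subset\GL_n(\Q_l)$ be a compact group whose Zariski closure $G$ is connected and reductive, with maximal torus $T$ and Weyl group $W$. Assume that $\Gamma\cap T(\Q_l)$ contains a separable element $\gamma_0$. Then there is a reflection subgroup $W'\subset W$ with the following properties.
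\begin{enumerate}
\item If $\gamma\in\Gamma$ is separable, its reduced eigenvalues can be ordered to give a point $t\in T(\Fb_l)$ with $t^l\in W't$.
\item If $W'=W$, every irreducible $\Gamma$-submodule of $\Qb_l^n$ has irreducible reduction.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be the $\Zb_l$-span of $\Gamma$, and let $P=A^\times\cap G(\Qb_l)$. By Lagrange interpolation, $A$ contains the eigenprojections of every separable element of $\Gamma$. In particular $E_{ii}\in\Z_l[\gamma_0]$. So a $\Gamma$-stable lattice is a sum of coordinate lines, and after rescaling the basis $\Gamma\subset\GL_n(\Z_l)$. For the same reason, the $\Gamma$-stable subspaces of $\Fb_l^n$ are coordinate subspaces. A composition series thus divides $\{1,\dots,n\}$ into \emph{blocks}. Reducing a matrix and erasing its entries outside the diagonal blocks gives a ring homomorphism
\[ \red:A\longrightarrow M_n(\Fb_l). \]
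It is compatible with characteristic polynomials and with the action of $G_{\Q_l}$.

\emph{The group $H$.} Write a separable $\gamma\in\Gamma$ as $gtg^{-1}$ with $g\in G(\Qb_l)$ and $t\in T(\Zb_l)$. Its eigenprojections are $e_i=gE_{ii}g^{-1}$, so
\[ P_\gamma=gT(\Zb_l)g^{-1}=\Big\{\sum_iy_ie_i:\ y\in T(\Zb_l)\Big\}\subset P. \]
This group consists of the elements with unit eigenvalues in the unique maximal torus of $G$ through $\gamma$. So it is $G_{\Q_l}$-stable. The $\red(e_i)$ are the eigenprojections of $\red(\gamma)$. Hence $\red(P_\gamma)$ is a Frobenius-stable torus, conjugate in $\GL_n(\Fb_l)$ to $T(\Fb_l)$, which contains $\red(\gamma)$.

Let $H$ be the group generated by all these tori. It is closed, connected and Frobenius-stable. It lies in $\red(P)$, contains $T(\Fb_l)$, and is normalized by $\red(\Gamma)$. In each block, the vectors fixed by its unipotent radical form a non-zero $\Gamma$-stable subspace, hence the whole block. So $H$ is reductive. The eigenvalues of any element of $\red(P)$ give, in some order, a point of $T$. A torus of $H$ containing $T$ is diagonal, so it lies in $\bigcup_{\sigma\in S_n}\sigma T$ and equals $T$. Let $W'$ be the Weyl group of $(H,T)$.

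\emph{Proof of (1).} The element $\red(\gamma)$ is $H$-conjugate to some $t\in T(\Fb_l)$. It is fixed by Frobenius, so it is also $H$-conjugate to $t^l$. Conjugate elements of $T$ are conjugate under $W'$.

\emph{Every root of $H$ is a root of $G$.} Let $\mathfrak g=\Lie G\otimes\Qb_l$ and $\mathfrak a=\red(A\cap\mathfrak g)$. The subspace $\mathfrak a$ is normalized by $\red(P)$, hence by $H$, hence by $\Lie H$. It contains $\Lie T=X_*(T)\otimes\Fb_l$. Let $Y$ be a root vector of $H$ with root $\alpha$. Then $2Y=[d\alpha^\vee,Y]$, so $Y\in\mathfrak a$. Choose a non-zero entry $Y_{ij}$; then $\alpha=x_i-x_j$. A preimage of $Y$ in $\mathfrak g$ also has non-zero $(i,j)$ entry, so $\alpha$ is a root of $G$. In particular $W'\subset W$.

\emph{Proof of (2).} If $W'=W$, the two groups contain the same reflections. Both root systems are reduced, so $H$ and $G$ have the same roots and coroots. Fix a root $\alpha$ and an index $i$, and let $J=\{j:x_j\in x_i+\Z\alpha\}$. The coordinate subspace $\Qb_l^J$ is a module for the $\SL_2\to G$ attached to $\alpha$. Its weights are distinct and of one parity. So they are $a,a-2,\dots,-a$ with $a=\#J-1<l$. The subspace $\Fb_l^J$ is a module for $\SL_2\to H$ with the same weights. It is irreducible, because $\operatorname{Sym}^a$ is irreducible in characteristic $l>a$. As $H$ is block diagonal, $J$ lies in one block.

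Thus for each block $I$ the subspace $\Qb_l^I$ is stable under $T$ and all root groups, hence under $G$. These subspaces have irreducible, pairwise non-isomorphic reductions. So they are exactly the irreducible submodules.
\end{proof}

\begin{lem}\label{springer}
Let $W_1,W_2\subset\GL_k(\C)$ be finite reflection groups. If every element of $W_1$ is conjugate in $\GL_k(\C)$ to an element of $W_2$, then $\#W_1$ divides $\#W_2$.
\end{lem}

\begin{proof}
For a finite reflection group $W$, let $a(d)$ be the number of its degrees divisible by $d$. By \cite[Theorem 3.4]{Spr}, $a(d)$ is the largest multiplicity of $e^{2\pi i/d}$ as an eigenvalue of an element of $W$. So it is no larger for $W_1$ than for $W_2$. The order of $W$ is the product of its degrees, which is $\prod_p\prod_{j\geq1}p^{a(p^j)}$.
\end{proof}

\subsection{Residual irreducibility.}\label{resirr}

We use three classical facts.
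\begin{itemize}
\item The Lie algebra of the image of a Hodge--Tate representation contains the Hodge--Tate operator, after extending scalars to $\C_l$ (Sen \cite{Sen}).
\item The image of a representation $G_F\to\GL_n(\Q_l)$ which is Hodge--Tate above $l$ is open in its Zariski closure (Bogomolov \cite{Bog}).
\item In a compatible system with $\Q_l$-coefficients, one finite Galois extension of $F$ makes the Zariski closures of all the images connected (Serre; see \cite[Proposition 6.14]{LP}).
\end{itemize}

\begin{prop}\label{irr}
Let $\cR$ be a regular weakly compatible system over a number field $F$. For $l$ in a set of positive lower Dirichlet density, there is a prime $\lambda|l$ such that every irreducible subrepresentation of $r_\lambda$ has irreducible reduction.
\end{prop}

\begin{proof}
\emph{Step 1: a common torus.} By Sen's theorem and regularity, the Lie algebra of the image of any one $r_\lambda$ contains a matrix with distinct eigenvalues. Exponentiate a small multiple of it and apply Chebotarev's theorem. We get a prime $v_0$ such that no ratio of two roots of $Q_{v_0}$ is a root of unity. Enlarge $M$ to contain these roots.

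If $v_0\nmid l$, then $r_\lambda$ is defined over $M_\lambda$ with $r_\lambda(\Frob_{v_0})$ diagonal. To see this, diagonalize $r_\lambda(\Frob_{v_0})$ and let $B$ be the $M_\lambda$-span of the image. It contains the $E_{ii}$, and traces show that $E_{ii}BE_{ii}=M_\lambda E_{ii}$. If $i$ and $j$ belong to the same irreducible summand, $E_{ii}BE_{jj}$ and $E_{jj}BE_{ii}$ are non-zero with product in $M_\lambda E_{ii}$. So they are $M_\lambda$-lines, and rescaling the basis gives $B\subset M_n(M_\lambda)$.

Serre's theorem, applied to $\bigoplus_{\lambda|l}r_\lambda$, now gives a finite Galois extension $F_1/F$ such that each $\Gamma_\lambda=r_\lambda(G_{F_1})$ has connected Zariski closure $G_\lambda$. This group is reductive, as $r_\lambda$ is semisimple. From now on $v$ denotes a prime of $F_1$, and $Q_v$ its Frobenius polynomial. Let $\gamma_0\in\Gamma_\lambda$ be the $[F_1:F]$-th power of $r_\lambda(\Frob_{v_0})$. Let $\Lambda$ be the set of $\lambda$ with $M_\lambda=\Q_l$, $v_0\nmid l$, $l>\max(n,2)$ and $\gamma_0$ separable. It has density $1$ among the primes of $M$.

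For $\lambda\in\Lambda$, a maximal torus $T_\lambda$ of $G_\lambda$ through $\gamma_0$ is diagonal. The characteristic polynomials of its elements are those of the elements of $G_\lambda$. They form the Zariski closure of the $Q_v$ among polynomials with non-zero constant term, and finitely many $v$ may be omitted here. Hence $\bigcup_{\sigma\in S_n}\sigma T_\lambda$ is independent of $\lambda$. After permuting coordinates, all the $T_\lambda$ are one torus $T$. Lemma \ref{weyl} gives groups $W'_\lambda\subset W_\lambda\subset\Sigma$.

Call $t\in T$ \emph{generic} if its coordinates are distinct and $\sigma t\notin T$ for all $\sigma\in S_n-\Sigma$. This defines a dense open subscheme of $T$ over $\Z$.

\emph{Step 2: an extremal prime.} Choose $\lambda_0\in\Lambda$, above $p$ say, with $\#W_{\lambda_0}$ maximal. Embed $\overline M$ in $\Qb_p$ above $\lambda_0$, and let $\phi\in G_{\Q_p}\subset G_M$ be a lift of arithmetic Frobenius. We claim that for each $w\in W_{\lambda_0}$ there is a prime $v_w$ such that the roots of $Q_{v_w}$, suitably ordered, form a generic point $t_w\in T(\overline M)$ with
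\[ \phi(t_w)=wt_w. \]

The group $G_{\lambda_0}$ is split over $\Q_p$. By Lang's theorem and Hensel's lemma it has an unramified maximal torus of every type. That is, there is a $g\in G_{\lambda_0}(\Qb_p)$ such that $T_w=gTg^{-1}$ is defined over $\Q_p$ and $g^{-1}\phi(g)$ represents $w^{-1}$. If $gtg^{-1}\in T_w(\Q_p)$, then $\phi(t)=wt$. By Bogomolov's theorem $\Gamma_{\lambda_0}\cap T_w(\Q_p)$ is open in $T_w(\Q_p)$, so it contains an element $\gamma=gtg^{-1}$ with $t$ generic. Conjugation $G_{\lambda_0}\times T_w\to G_{\lambda_0}$ is a submersion at $(1,\gamma)$. So every element of $\Gamma_{\lambda_0}$ near $\gamma$ is conjugate to an element of $T_w(\Q_p)$ near $\gamma$. Some Frobenius element is among them, which proves the claim.

\emph{Step 3: imitating $\lambda_0$.} Let $M'/M$ be the splitting field of $\prod_wQ_{v_w}$. By Chebotarev's theorem, a positive density of $\lambda\in\Lambda$ lie below a prime of $M'$ with arithmetic Frobenius $\phi|_{M'}$. Discard finitely many of them. Then no $v_w$ divides $l$, and each $t_w$ reduces at that prime to a generic point $\bar t_w\in T(\Fb_l)$ with $\bar t_w^{\,l}=w\bar t_w$.

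Apply Lemma \ref{weyl}(1) to $r_\lambda(\Frob_{v_w})$. It gives $\sigma\in S_n$ and $w'\in W'_\lambda$ with $\sigma\bar t_w\in T$ and $\sigma w\bar t_w=w'\sigma\bar t_w$. As $\bar t_w$ is generic, $\sigma\in\Sigma$ and $\sigma w\sigma^{-1}=w'$. So Lemma \ref{springer} applies on $X_*(T)\otimes\C$, and
\[ \#W_{\lambda_0}\leq\#W'_\lambda\leq\#W_\lambda\leq\#W_{\lambda_0}. \]
Hence $W'_\lambda=W_\lambda$.

By Lemma \ref{weyl}(2), the irreducible summands of $r_\lambda|_{G_{F_1}}$ have irreducible reductions. These are pairwise non-isomorphic, because $\gamma_0$ is separable. If $s\subset r_\lambda$ is irreducible, $G_F$ permutes the summands of $s|_{G_{F_1}}$ transitively. It therefore does the same to their reductions, and $\bar s$ is irreducible.
\end{proof}

\subsection{The main theorem.}\label{end}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\cR_i$ have rank $n_i$, and Hodge--Tate numbers in an interval of length $b_i$. A set of primes of positive lower density meets a set of density $1$ in infinitely many primes. So by Proposition \ref{irr} we can choose $\lambda_i|l_i$ such that $r_i=r_{i,\lambda_i}$ has irreducible reduction. We may also require that $l_i>\max(n_ib_i+1,2n_i+2)$, that $l_i$ is unramified in $F$, and that $r_i$ is crystalline above $l_i$.

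By Lemma \ref{FL}(1), $r_i$ is potentially diagonalizable above $l_i$. Adjoining $\zeta_{l_i}$ to $F$ or to $F^+$ gives an extension of degree $l_i-1$, totally ramified above $l_i$. So $\zeta_{l_i}\notin F$ and $F\cap F^+(\zeta_{l_i})=F^+$. If $\bar r_i$ became reducible over $F(\zeta_{l_i})$, Clifford theory would give $\bar r_i\cong\bar r_i\otimes\chi$ for a non-trivial character $\chi$ of $\Gal(F(\zeta_{l_i})/F)$. This contradicts Lemma \ref{FL}(2). Thus $\bar r_i$ is large.

Enlarge $\Fav$ to contain the fields cut out by the $\bar r_i$. Theorem \ref{C} gives $F'$ and representations $\pi_i$ with $r_i|_{G_{F'}}\cong r_{l_i,\imath}(\pi_i)$. As noted in Section \ref{term}, $\pi_i$ is polarized by the Hecke character of $\mathcal M_i$. By Chebotarev's theorem, $\pi_i$ gives every member of $\cR_i|_{G_{F'}}$. By local-global compatibility, it is unramified with the required Satake parameters at every prime not above $S$.

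Finally, we may take the fixed isomorphisms $\imath$ to extend given embeddings of the coefficient fields. By Brauer's theorem, the trivial character of $\Gal(F'/F)$ is $\sum_ja_j\Ind\psi_j$, where $a_j\in\Z$ and $\psi_j$ is a character of a soluble subgroup $\Gal(F'/F_j)$. As $r_i|_{G_{F'}}$ is irreducible, $\cR_i|_{G_{F_j}}$ comes from a cuspidal $\pi_{ij}$, and
\[ L^S(\imath\cR_i,s)=\prod_jL^S(\pi_{ij}\otimes\psi_j,s)^{a_j}. \]
This gives the convergence and the meromorphic continuation.
\end{proof}

\appendix
\section{}

\subsection{Building characters.}

Let $E$ be an imaginary CM field, and $q$ an odd prime which splits completely in $E$. We call a Hecke character of $E$ \emph{marked} at $q$ if there is a prime $u|q$ with the following property. The character has order $q$ on $\cO_{E,u}^\times$, it restricts to the inverse character on $\cO_{E,cu}^\times\cong\cO_{E,u}^\times$, and it is unramified at the other primes above $q$.

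\begin{lem}\label{char}
Let $\mu$ be an algebraic Hecke character of $E^+$, with Hodge--Tate number $w$ and the same sign at all real places. Let $h_\tau$ be integers with $h_\tau+h_{\tau c}=w$. Then $E$ has an algebraic Hecke character $\theta$ with Hodge--Tate numbers $h_\tau$ and $\theta\theta^c=\mu\circ\mathbf N_{E/E^+}$. It can be taken to be marked at any sufficiently large prime which splits completely in $E$.
\end{lem}

\begin{proof}
Multiply $\mu$ by the quadratic character of $E/E^+$ if necessary, so that it agrees with $\prod_\tau\tau^{-h_\tau}$ on $(E^+_\infty)^\times$. In the id\`ele class group $C_E$, the subgroups $C_{E^+}$ and $E_\infty^\times$ meet in $(E_\infty^+)^\times$. Their product is closed, because $E_\infty^\times/(E_\infty^+)^\times$ is compact. So $\mu$ and $\prod_\tau\tau^{-h_\tau}$ glue to a continuous character of a closed subgroup, and this extends to a character $\theta$ of $C_E$.

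Suppose $\theta$ is unramified above $q$. By \cite[Lemma 4.1.1]{CHT} there is a finite order Hecke character $\eta$ which has order $q$ on $\cO_{E,u}^\times$ and is unramified at the other primes above $q$. Replace $\theta$ by $\theta\eta/\eta^c$.
\end{proof}

\begin{lem}\label{large}
Let $E/F$ be cyclic of degree prime to $l$, and linearly disjoint from $F(\zeta_l)$. Let $\bar\rho$ be a large mod $l$ representation of $G_E$ which is unramified above $q\neq l$, and let $\theta$ be an algebraic character marked at $q$. Then $\Ind_{G_E}^{G_F}(\bar\rho\otimes\bar\theta)$ is large.
\end{lem}

\begin{proof}
The inertia group at $u$ lies in $G_{E(\zeta_l)}$. It acts on $\bar\rho\otimes\bar\theta$ by a character of order $q$. On every other $\Gal(E/F)$-conjugate it acts trivially or by the inverse character. So the conjugates are irreducible and pairwise non-isomorphic over $E(\zeta_l)$, and Mackey's criterion gives irreducibility over $F(\zeta_l)$. The pro-$l$ subgroups of $G_F$ generate a normal subgroup contained in $G_E$, so the number $d$ is the same as for $\bar\rho$.
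\end{proof}

\end{document}
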